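# Synchronous couplings of planar reflected Brownian motions with anisotropic noise or oblique reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two reflected Brownian motions in a smooth planar domain, driven by the same noise. Burdzy, Chen and Jones proved that they approach each other if the noise is standard, the reflection is normal and the domain has at most one hole. We find the limits of this phenomenon. With normal reflection, convergence holds in every simply connected domain if and only if the covariance of the noise is a scalar matrix. With standard noise and a constant angle of reflection, it holds in every simply connected domain if and only if the angle is at most $\pi/4$. If holes are allowed, it fails in some domain for almost every angle. In all our counterexamples the particles never meet, and the pair has a stationary distribution off the diagonal.

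## 1. Introduction and main results

Let $D\subset\mathbb R^2=\mathbb C$ be a bounded connected open set with $C^\infty$ boundary. Let $\mathbf n$ be the inward unit normal and $\tau=-i\mathbf n$ the unit tangent. Fix an invertible $2\times2$ matrix $\sigma$ and a smooth function $\theta:\partial D\to(-\pi/2,\pi/2)$. Put $\Sigma=\sigma\sigma^T$ and $\mathbf r=\mathbf n+(\tan\theta)\tau$. For a standard planar Brownian motion $B$, consider

$$X_t=x_0+\sigma B_t+\int_0^t\mathbf r(X_s)\,dL^X_s,\tag{1.1}$$

$$Y_t=y_0+\sigma B_t+\int_0^t\mathbf r(Y_s)\,dL^Y_s.\tag{1.2}$$

The processes $X,Y$ stay in $\overline D$. The continuous non-decreasing processes $L^X,L^Y$ grow only when $X$, respectively $Y$, is on $\partial D$. These equations have pathwise unique strong solutions ([LS], [DI]), and the strong Markov process $(X,Y)$ is called the synchronous coupling.

We call the coupling *convergent* if $|X_t-Y_t|\to0$ a.s., for all $x_0,y_0$. We call it *chaotic* if it has the following three properties, for some $\delta>0$.

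(a) If $x_0\ne y_0$ then, a.s., $X_t\neq Y_t$ for all $t$ and $\limsup_{t\to\infty}|X_t-Y_t|\ge\delta$.

(b) If $x_0\ne y_0$ then $\liminf_{t\to\infty}t^{-1}\int_0^t\mathbf P(|X_s-Y_s|\ge\delta)\,ds>0$.

(c) The process $(X,Y)$ has a stationary distribution that does not charge the diagonal.

**Theorem 1.1.** *Suppose that the reflection is normal, i.e., $\theta\equiv0$. If $\Sigma$ is a multiple of the identity, the coupling is convergent in every simply connected $D$. For every other $\Sigma$, it is chaotic in some simply connected domain with analytic boundary.*

**Theorem 1.2.** *Suppose that $\sigma=I$ and $\theta$ is constant.*

*(i) If $|\theta|\le\pi/4$, the coupling is convergent in every simply connected $D$. If $|\theta|>\pi/4$, it is chaotic in some convex domain with analytic boundary.*

*(ii) For all $\theta$ in an open subset of $(-\pi/2,\pi/2)$ of full Lebesgue measure, the coupling is chaotic in some disc with finitely many convex analytic holes.*

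The case $\sigma=I$, $\theta=0$ was studied in [CLJ] for convex domains and in [BC] for polygonal and lip domains. Burdzy, Chen and Jones [BCJ] proved convergence in smooth domains with at most one hole, under a non-degeneracy condition on the curvature. They asked whether convergence can fail in a bounded planar domain. Burdzy, Chen and Pal [BCP] showed that it fails in a three-dimensional torus with a small ball removed. We know of no earlier example in a smooth bounded planar domain, for any $\sigma$ and $\theta$.

Theorem 1.1 shows that the convergence theorem of [BCJ] is destroyed by an arbitrarily weak anisotropy of the noise, even if there are no holes. By Theorem 1.2 (ii), their question has a positive answer for almost every angle of reflection. We do not address the question in its original setting, $\sigma=I$ and $\theta=0$.

The angle $\pi/4$ has a precedent. In a quadrant with reflection angles $\theta_1,\theta_2$, the condition $|\tan\theta_1\tan\theta_2|<1$ gives pathwise uniqueness ([HR]). Bass and Burdzy [BB] proved that uniqueness fails for a range of angles violating it.

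Both theorems rest on a criterion in terms of a Lyapunov exponent. A linear change of variables reduces (1.1)–(1.2) to the case $\sigma=I$, so we state the criterion in that case. Arc length is denoted $dx$, a prime denotes the derivative in the direction $\tau$, and $\nu$ is the curvature. Let $h$ be the stationary density of $X$, normalized by $\int_Dh=|D|$. It is positive, harmonic and smooth up to the boundary, and

$$\partial_{\mathbf n}h=(h\tan\theta)'\quad\text{on }\partial D.\tag{1.3}$$

Let $\mathcal Hf$ be the harmonic extension of a function $f$ on $\partial D$. Define $\omega_x$ by

$$\partial_{\mathbf n}\mathcal Hf(x)=\text{p.v.}\int_{\partial D}(f(y)-f(x))\,\omega_x(dy).$$

For $y\in\partial D$, define linear forms $\ell_y$ and $m_y$ by $v=\ell_y(v)\tau(y)+m_y(v)\mathbf r(y)$. Note that $m_y(v)=v\cdot\mathbf n(y)$. Let

$$\Lambda=\int_{\partial D}h(x)\Big[\nu(x)-(\tan\theta)'(x)-\text{p.v.}\!\int_{\partial D}\log|\ell_y(\tau(x))|\,\omega_x(dy)\Big]dx\ \in(-\infty,\infty].\tag{1.4}$$

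For $\theta\equiv0$ this is the exponent $\Lambda(D)$ of [BCJ].

**Theorem 1.3.** *Let $\sigma=I$.*

*(i) If $\Lambda>0$ and $D$ is simply connected then, for all $x_0,y_0$, a.s.,*

$$\limsup_{t\to\infty}\frac{\log|X_t-Y_t|}{t}\le-\frac{\Lambda}{2|D|}.$$

*(ii) If $\Lambda<0$, and $\partial D$ and $\theta$ are real analytic, then the coupling is chaotic.*

Part (ii) contains, for analytic boundaries, the implication proposed in Conjecture 2.2 of [BCJ].

Here is the intuition behind the examples. When the particles are close, a visit to the boundary projects their difference on the tangent line, along $\mathbf r$. So an excursion from $x$ to $y$ multiplies their distance by about $|\ell_y(\tau(x))|$. A round trip between perpendicular walls multiplies it by $\tan^2\theta$, which explains Theorem 1.2 (i).

Theorem 1.1 is more delicate, because in its original coordinates all projections are contractions. The exterior of a parabola is exactly neutral, for every $\Sigma$. If $\Sigma$ is not scalar, a small corrugation of the parabola makes it expanding. Anisotropy also drives the particles along the sides of a suitably oriented thin wedge, towards its tip. If we put the corrugation at the tip, it outweighs the rest of the boundary.

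The proof of Theorem 1.3 does not use excursion theory. We correct $\log|X_t-Y_t|$ by the solution of a boundary value problem and apply Itô's formula. For smooth flows this method goes back to Khasminskii [Kh]; see also [BS]. The new difficulty is that one push can nearly annihilate $X_t-Y_t$, if this vector is nearly parallel to $\mathbf r$. We handle it with a function that is exactly invariant under the tangential drift and the push, and with subharmonicity.

Section 2 contains the examples and derives Theorems 1.1 and 1.2 from Theorem 1.3. The two parts of Theorem 1.3 are proved in Sections 3 and 4.

## 2. Examples and open problems

We first rewrite (1.4). Let $\tau=e^{i\psi}$ and $\varphi=\psi+\pi/2-\theta$, so that $\nu=\psi'$ and $\mathbf r=e^{i\varphi}/\cos\theta$. Green's formula and (1.3) give

$$\int_{\partial D}h\,\big(\partial_{\mathbf n}\mathcal Hf+f'\tan\theta\big)\,dx=0\tag{2.1}$$

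for smooth $f$. We have $\ell_y(\tau(x))=\sin(\varphi(y)-\psi(x))/\cos\theta(y)$. Hence (2.1) with $f=\log\cos\theta$ yields

$$\Lambda=\int_{\partial D}h(x)\Big[\varphi'(x)-\partial_{\mathbf n}\mathcal H\big(\log|\sin(\varphi(\cdot)-\psi(x))|\big)(x)\Big]dx.\tag{2.2}$$

If $\theta$ is constant then $h\equiv1$. Symmetrizing (1.4) in $x$ and $y$, we get

$$\Lambda=\int\nu\,dx+\iint F_\theta(\psi(y)-\psi(x))\,\omega_x(dy)\,dx,\qquad F_\theta(\alpha)=-\tfrac12\log|\cos^2\alpha-\tan^2\theta\sin^2\alpha|.\tag{2.3}$$

These expressions are conformally invariant. So for simply connected $D$ we may regard $\psi,\varphi,\theta,h$ as functions on the unit circle $\{\zeta=e^{is}\}$. Then $h=\operatorname{Re}H$, where $H$ is holomorphic and zero-free in the disc and $\arg H=-\theta$ on the circle ([HLS], [BCMR]). Indeed, (1.3) is then a Cauchy–Riemann equation.

Let $P$ be the projection on strictly negative frequencies, let $N\zeta^k=|k|\zeta^k$, and put $\langle f,g\rangle=\int_0^{2\pi}f\bar g\,ds$. For smooth complex $f$ on the circle,

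$$\partial_{\mathbf n}\mathcal H(\operatorname{Re}f)=-(\operatorname{Im}f)'-2\operatorname{Re}NPf.\tag{2.4}$$

We will apply (2.4) to logarithms of the form $\log(1-z)$ with $|z|=1$, expanded in power series. This is done by replacing $z$ with $\varrho z$ and letting $\varrho\uparrow1$. In every application $z\ne1$ when $y=x$, and the logarithm is integrable away from the diagonal by analyticity. The resulting series converge, so they equal their Abel sums. Complex analysis was used in a related way by Virág to compute $\Lambda$ outside an ellipse ([BCJ], Proposition 2.4).

Now consider normal reflection with non-scalar $\Sigma$ in a domain $\widetilde D$. After a rotation and a scaling we may take $\sigma^{-1}z=z-\kappa\bar z$, with $0<\kappa<1$. In $D=\sigma^{-1}\widetilde D$ the noise is standard and the reflection is oblique. Let $\beta$ be the tangent angle of $\partial\widetilde D$ at the corresponding point, and let $Z=e^{-2i\beta}$. Then

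$$\psi=\beta+\arg(1-\kappa Z),\qquad\varphi=\beta+\frac\pi2+\arg(1+\kappa Z),\qquad\tan\theta=\frac{2\kappa\sin2\beta}{1-\kappa^2},\tag{2.5}$$

$$|\sin(\varphi(y)-\psi(x))|=\frac{(1-\kappa^2)\,|\cos(\beta(y)-\beta(x))|}{|1+\kappa Z(y)|\,|1-\kappa Z(x)|}.\tag{2.6}$$

Differentiation shows that $\varphi'-(\log|1+\kappa Z|)'\tan\theta=j(\beta)\beta'$, where $j(\beta)=|1-\kappa Z|^2/(1-\kappa^2)$. So (2.1) turns (2.2) into

$$\Lambda[\beta]=\int h\,j(\beta)\beta'\,dx+\iint h(x)\,F_0(\beta(y)-\beta(x))\,\omega_x(dy)\,dx.\tag{2.7}$$

We use (2.5), $h=\operatorname{Re}H$ with $|H(0)|=1$, and (2.7) to define $\Lambda[\beta]$ for any non-constant analytic $\beta$ on the circle with values in $\mathbb R/\pi\mathbb Z$. Formula (2.2) remains valid. A Möbius change of variable multiplies $\Lambda[\beta]$ by a positive constant.

**Proposition 2.1.** *Let $p(s)=\kappa\cos2s+2\cos3s$ and $\beta=-(s+\varepsilon p(s))/2$. Then*

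$$\Lambda[\beta]=-\pi\kappa^2(1-\kappa^2)\,\varepsilon^2+O(\varepsilon^3).$$

**Proof.** We have $Z=\zeta e^{i\varepsilon p}$. For fixed $x$, let

$$f(y)=\log\big(1+Z(y)\overline{Z(x)}\big)-\log(1+\kappa Z(y)).$$

By (2.6), $\operatorname{Re}f$ is the logarithm in (2.2), up to a constant. By (2.5), $(\operatorname{Im}f)'(x)=-\varphi'(x)$. Hence (2.4) gives

$$\Lambda[\beta]=2\operatorname{Re}\sum_{k\ge1}\frac{(-1)^{k+1}}k\big\langle NPZ^k,\;h\,(Z^k-\kappa^k)\big\rangle.\tag{2.8}$$

Since $\arg H=\arg\frac{1+\kappa Z}{1-\kappa Z}$ on the circle,

$$h=\frac H2\Big(1+\frac{\bar H}H\Big)=H\,\frac{(1-\kappa^2)Z}{(1+\kappa Z)(Z-\kappa)}.$$

Thus $h(Z^k-\kappa^k)=H\,G_k(Z)$, where

$$G_k(z)=\frac{(1-\kappa^2)\,z\,(z^k-\kappa^k)}{(1+\kappa z)(z-\kappa)}$$

is holomorphic in the closed disc. The function $H$ is holomorphic for every $\varepsilon$ and depends smoothly on $\varepsilon$. For $\varepsilon=0$ it equals $H_0=(1+\kappa\zeta)/(1-\kappa\zeta)$. Therefore, in $L^2$,

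$$P\big(HG_k(Z)\big)=i\varepsilon P(g_kp)+O(k^2\varepsilon^2),\qquad g_k=\zeta H_0(\zeta)\frac{dG_k}{dz}(\zeta).$$

For small complex $\varepsilon$, the function $Z$ is holomorphic in $\zeta\ne0$ and $|Z|\le3/4$ on $|\zeta|=1/2$. Computing Fourier coefficients on that circle, we see that $\|NPZ^k\|_2\le C(3/4)^k$. Cauchy's estimate in $\varepsilon$ then gives

$$NPZ^k=i\varepsilon k\,NP(\zeta^kp)+O\big(\varepsilon^2(3/4)^k\big).$$

Since $P(\zeta^kp)=0$ for $k\ge3$, we obtain

$$\Lambda[\beta]=2\varepsilon^2\operatorname{Re}\big[\langle NP(\zeta p),g_1p\rangle-\langle NP(\zeta^2p),g_2p\rangle\big]+O(\varepsilon^3).$$

Here $Pp=\frac\kappa2\zeta^{-2}+\zeta^{-3}$, so $NP(\zeta p)=\frac\kappa2\zeta^{-1}+2\zeta^{-2}$ and $NP(\zeta^2p)=\zeta^{-1}$. Moreover,

$$g_1=(1-\kappa^2)\big(\zeta+O(\zeta^3)\big),\qquad g_2=(1-\kappa^2)\big(\kappa\zeta+2\zeta^2+O(\zeta^3)\big).$$

So the bracket equals

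$$2\pi(1-\kappa^2)\Big[\Big(\frac{\kappa^2}4+2\Big)-\Big(\frac{\kappa^2}2+2\Big)\Big]=-\frac\pi2\kappa^2(1-\kappa^2).\qquad\square$$

The tangent angle in Proposition 2.1 turns by $-\pi$, so it does not describe a bounded domain. Next we close up the curve.

**Proposition 2.2.** *For every $\kappa\in(0,1)$ there is a bounded simply connected domain with analytic boundary for which $\Lambda[\beta]<0$.*

**Proof.** *Step 1.* Fix a small $\varepsilon$ in Proposition 2.1. Map the disc onto the upper half-plane, sending the point where $Z=-1$ to $\infty$. From now on $\omega_x(dy)=dy/(\pi(x-y)^2)$ and $|H(i)|=1$. Write $\langle x\rangle=(1+x^2)^{1/2}$. We obtain a function $\beta_0$ on $\mathbb R$ with $\Lambda[\beta_0]<0$. It decreases from $3\pi/2$ to $\pi/2$, and $-\beta_0'\asymp\langle x\rangle^{-2}$.

For small $\delta>0$, let $R=\exp(\delta^{-2})$ and

$$\beta(x)=\beta_0(x)+3\arctan(x/R)-\delta\mu(x),\qquad\mu(x)=\beta_0(x)-\frac\pi2+\arctan(x/R).$$

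Up to a constant, $\beta=(1-\delta)\beta_0+(3-\delta)\arctan(x/R)$. Its total increment is $2\pi$, and it is analytic modulo $2\pi$ at $\infty$. We will show that

$$\limsup_{\delta\to0}\Lambda[\beta]\le\Lambda[\beta_0].\tag{2.9}$$

The constants below do not depend on $\delta$.

*Step 2.* We estimate $h$. For $1\ll x\ll R$, the function $\beta$ is close to $\pi/2$, so $\theta$ is close to $0$. For $1\ll-x\ll R$, the function $\beta$ is close to $3\pi/2-\pi\delta$, so $\theta$ is close to $\pi a$, where

$$\tan\pi a=\frac{2\kappa\sin2\pi\delta}{1-\kappa^2}.$$

Thus $a>0$, $a\asymp\delta$, and $R^{-a}\to0$.

Let $H_*(z)=((z+iR)/(z+i))^a$, and let $v=\arg(H/H_*)+\pi a/2$ on $\mathbb R$. Then $v$ is bounded, $v(+\infty)=v(-\infty)$, and

$$|v'(y)|\le C\Big(\frac1{\langle y\rangle^2}+\frac R{R^2+y^2}\Big),\qquad|v(y)|\le C\Big(\frac1{\langle y\rangle}+\frac{|y|}R\Big)\ \text{ for }|y|\le R.$$

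By the Schwarz formula,

$$\log\Big|\frac H{H_*}(x)\Big|-\log\Big|\frac H{H_*}(i)\Big|=\frac1\pi\,\text{p.v.}\!\int v(y)\Big[\frac1{y-x}-\frac y{1+y^2}\Big]dy.$$

The right side is bounded. For $|y|\ge|x|/2$ this follows from $|v|\le C$ and $|v'|\le C/\langle y\rangle$. For $|y|\le|x|/2$, only the odd kernel $y/(1+y^2)$ needs attention. There we use the bound on $|v|$ when $|y|\le R$, and $|v(y)-v(\infty)|\le CR/|y|$ when $|y|\ge R$. Hence

$$h(x)\le C\min(\langle x\rangle,R)^{-a}.\tag{2.10}$$

The Schwarz formula for $H$ also shows that $h\to h_0$ pointwise, where $h_0$ corresponds to $\beta_0$.

Let $\pi_R(dx)=R\,dx/(R^2+x^2)$, and let $\pi_1(dx)=dx/(1+x^2)$. By (2.10), $\|h\|_{L^2(\pi_R)}\le CR^{-a}\to0$. Together with dominated convergence, this shows that the first integral in (2.7) tends to the corresponding integral for $\beta_0$.

*Step 3.* We turn to the double integral. Let $d_1(x,y)=|x-y|/(\langle x\rangle\langle y\rangle)$ and $d_2(x,y)=d_1(x/R,y/R)$. Put $F=F_0(\beta(y)-\beta(x))$. We have

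$$|\sin(\beta(y)-\beta(x))|\le C(d_1+d_2)+\delta|\mu(y)-\mu(x)|.$$

If the left side is at most $1/2$, then $F$ is at most a constant times its square. Otherwise, for small $\delta$, either $d_1\ge c$ or $d_2\ge c$. Therefore

$$F\le Cd_1^2\,(1+F\mathbf 1_{\{d_1\ge c\}})+Cd_2^2\,(1+F\mathbf 1_{\{d_2\ge c\}})+C\delta^2|\mu(y)-\mu(x)|^2.\tag{2.11}$$

We integrate the three terms against $h(x)(x-y)^{-2}dx\,dy$. Note that $d_1^2(x-y)^{-2}dx\,dy=\pi_1\otimes\pi_1$ and $d_2^2(x-y)^{-2}dx\,dy=\pi_R\otimes\pi_R$.

On $\{d_1\ge c\}$, one of the variables lies in a fixed bounded interval, on which $\beta'\le-c'$. Integrating in that variable first, we see that $F\mathbf 1_{\{d_1\ge c\}}$ is bounded in $L^2(\pi_1\otimes\pi_1)$. So the first term gives a uniformly integrable family.

On $\{d_2\ge c\}$, one of the variables has modulus at least $c'R$, and there $\beta'(x)\ge c''R/(R^2+x^2)$. So $F\mathbf 1_{\{d_2\ge c\}}$ is bounded in $L^2(\pi_R\otimes\pi_R)$. By the Cauchy–Schwarz inequality, the second term contributes $O(R^{-a})$.

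The function $\mu$ is bounded, $|\mu'|\le C/\langle x\rangle$, and $|\mu(x)-\pi/2|+|x\mu'(x)|\le CR/|x|$ for $|x|\ge R$. It follows that

$$\int\frac{|\mu(y)-\mu(x)|^2}{(x-y)^2}\,dy\le C\min\Big(\frac1{\langle x\rangle},\frac R{x^2}\Big).$$

By (2.10), the third term contributes $O(\delta^2/a)=O(\delta)$.

The integrand in (2.7) converges a.e. to the integrand for $\beta_0$. We have bounded it by a uniformly integrable family plus a term whose integral tends to $0$. This proves (2.9). Fix $\delta$ with $\Lambda[\beta]<0$.

*Step 4.* Return to the unit circle and define $\psi$ by (2.5). It is analytic and has increment $2\pi$. So there is a holomorphic function $f$ near the closed disc with $f'\neq0$ and $\arg(i\zeta f'(\zeta))=\psi$ on the circle.

The function $\beta$ never decreases by more than $(1-\delta)\pi$. Also, $\psi$ is an increasing function of $\beta$ that commutes with the shift by $\pi$. Hence $\psi(s_2)-\psi(s_1)\ge-\pi+c$ for all $s_1<s_2$, with some $c>0$. By continuity and the minimum principle, the increments of $\arg(\zeta f'(\zeta))$ exceed $-\pi$ on every circle about $0$ of radius at most $1+c'$. Kaplan's theorem [Ka] says that a locally univalent function with this property is univalent.

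Thus $f$ maps the unit disc onto a domain $D$ with analytic boundary. The boundary of $\widetilde D=\sigma D$ has tangent angle $\beta$. $\square$

**Proof of Theorem 1.1.** If $\Sigma$ is scalar, we may take $\sigma=I$. Then (2.3) gives $\Lambda\ge2\pi$ in every simply connected domain, and Theorem 1.3 (i) applies. Otherwise, combine Proposition 2.2 with Theorem 1.3 (ii). The angle $\theta$ is analytic by (2.5). $\square$

For the rest of this section, $\sigma=I$ and $\theta$ is constant. On the unit circle, let $u=e^{2i\psi}$ and $e_k^\pm=\langle NPu^{\pm k},u^{\pm k}\rangle$. We have $e^{2i\varphi}=-e^{-2i\theta}u$. Apply (2.4) to $f(y)=\log(1-e^{\pm2i(\varphi(y)-\psi(x))})$, for which $(\operatorname{Im}f)'(x)=\pm\varphi'(x)$. With either choice of sign, (2.2) becomes

$$\Lambda=(1\pm1)\int\psi'\,ds+2\sum_{k\ge1}(-1)^{k+1}\frac{\cos2k\theta}k\,e_k^\pm.\tag{2.12}$$

**Proposition 2.3.** *If $|\theta|>\pi/4$ then $\Lambda<0$ for some convex domain with analytic boundary.*

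**Proof.** For $0<\varrho<1$, let $D$ be the image of the disc under a function $f$ with $f'(\zeta)=(1-\varrho\zeta^4)^{-1/2}$. Then

$$u^2=\frac{\zeta^4-\varrho}{1-\varrho\zeta^4}$$

is a Blaschke product of degree 4. So $\psi$ increases, and $D$ is convex with analytic boundary. Write $e_k=e_k^+$. For even $k$ we have $e_k=0$.

The number $e_k/2\pi$ is the squared Hilbert–Schmidt norm of the contraction $g\mapsto P(u^kg)$ on the Hardy space $H^2$. Multiplication by $u^2$ is an isometry of $H^2$ onto a subspace of codimension 4, and $\bigcap_ju^{2j}H^2=\{0\}$. Hence $0\le e_k-e_{k+2}\le8\pi$ and $e_k\to0$.

Let $S_k$ be the sum of $j^{-1}\cos2j\theta$ over odd $j\le k$. Then $S_k\to\frac12\log|\cot\theta|<0$. Choose an odd $k_0$ and $c>0$ such that $S_k\le-c$ for $k\ge k_0$. Summation by parts in (2.12) gives

$$\Lambda=4\pi+2\sum_{k\text{ odd}}S_k(e_k-e_{k+2})\le C-2c\,e_{k_0}\le C'-2c\,e_1,$$

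with constants independent of $\varrho$. As $\varrho\uparrow1$, the function $u$ converges a.e. to a function that equals $-i$ and $i$ on alternate quarter circles. By Fatou's lemma for the Fourier coefficients, $e_1\to\infty$. $\square$

For the exterior $E$ of an analytic Jordan curve, define $\Lambda(E)$ by (2.3), using bounded harmonic extensions. Formula (2.12) holds for $E$ by conformal invariance.

**Proposition 2.4.** *Let $\theta\ne0$ and $\vartheta=\pi/2-|\theta|$. Suppose that*

$$\tan n\vartheta>n\tan\vartheta\quad\text{for some integer }n\ge2.\tag{2.13}$$

*Then $\Lambda<0$ for some disc with finitely many convex analytic holes.*

**Proof.** Let $f'(\zeta)=-\zeta^{-2}\exp(\varepsilon\zeta^{2n})$. This function has no residue at $0$. For small $\varepsilon$, its primitive $f$ maps the unit disc onto the exterior $E$ of a convex set $K$ with analytic boundary, together with $\infty$.

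Up to a unimodular constant, $u^{-1}=\zeta^2\exp(-2i\varepsilon\sin2ns)$. As in Proposition 2.1,

$$e_k^-=4\pi k^2(n-k)_+\,\varepsilon^2+O(\varepsilon^3\varrho^k)$$

for some $\varrho<1$. So $\Lambda(E)=-8\pi S\varepsilon^2+O(\varepsilon^3)$, where

$$S=\sum_{k=1}^{n-1}k(n-k)\cos2k\vartheta=\frac{\cos n\vartheta\,(\sin n\vartheta\cos\vartheta-n\cos n\vartheta\sin\vartheta)}{2\sin^3\vartheta}.$$

By (2.13), $S>0$. Fix $\varepsilon$ with $\Lambda(E)<0$.

Let $D$ be any bounded domain with analytic boundary, and let $z_0\in D$. Put $K_s=z_0+sK$, $D_s=D\setminus K_s$ and $E_s=\mathbb C\setminus K_s$. We claim that

$$\Lambda(D_s)\to\Lambda(D)+\Lambda(E)\quad\text{as }s\to0.\tag{2.14}$$

Let $w$ be the harmonic measure of $\partial K_s$ in $D_s$, and let $L=\log(1/s)$. Compare $w$ with affine functions of the Green function of $E_s$ with pole at $\infty$. This gives $w\le C/L$ outside a fixed disc about $z_0$, $|\partial_{\mathbf n}w|\le C/L$ on $\partial D$, and $|\partial_{\mathbf n}w|\le C/(sL)$ on $\partial K_s$.

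Write $\omega(x,y)$ for the symmetric density of $\omega_x(dy)$. For $x,y\in\partial D$, the difference $\omega_D(x,y)-\omega_{D_s}(x,y)$ is the integral over $z\in\partial K_s$ of $\omega_{D_s}(x,z)$ times the Poisson kernel of $D$ at $(z,y)$. So it is $O(1/L)$. In the same way, $\omega_{E_s}-\omega_{D_s}=O(1/(s^2L))$ on $\partial K_s\times\partial K_s$.

For $y\in\partial D$, the maximum principle bounds the Poisson kernel of $D_s$ with pole $y$ by $C(1-w)$ near $K_s$. So $\omega_{D_s}=O(1/(sL))$ on $\partial K_s\times\partial D$. By analyticity, $F_\theta(\psi(y)-\psi(x))$ is integrable on each product of boundary curves. Now (2.14) follows from (2.3) and scaling.

Start with a disc and apply (2.14) finitely many times. $\square$

**Proof of Theorem 1.2.** (i) If $|\theta|\le\pi/4$ then $F_\theta\ge0$. So $\Lambda\ge2\pi$ for simply connected $D$, and Theorem 1.3 (i) applies. For $|\theta|>\pi/4$, use Proposition 2.3 and Theorem 1.3 (ii).

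(ii) The set of $\vartheta\in(0,\pi/2)$ satisfying (2.13) is open. It remains to show that its complement is null. Let $\vartheta_0/\pi$ be irrational. By [HW, Theorem 440], there are infinitely many $n$ for which some $\vartheta_n=(p+\frac12)\pi/n$, $p\in\mathbb Z$, satisfies $|\vartheta_n-\vartheta_0|<3\pi/n^2$.

Take $0<c<1/(4\tan\vartheta_0)$. For large $n$ and $\vartheta_n-c/n^2<\vartheta<\vartheta_n$,

$$\tan n\vartheta>\cot(c/n)\ge\frac n{2c}>n\tan\vartheta.$$

So $\vartheta_0$ is not a density point of the complement. The Lebesgue density theorem completes the proof. $\square$

The proofs leave two natural questions.

**Problem 2.5.** *For which constant $\theta$ is $\Lambda\ge0$ in every bounded smooth domain? Is condition (2.13) the only obstruction when $\theta\neq0$?*

**Problem 2.6.** *Does Theorem 1.3 (ii) hold without analyticity? Is the upper limit in Theorem 1.3 (i) always a limit, equal to $-\Lambda/(2|D|)$?*

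## 3. Analysis of the two-point motion

*Notation.* In this section and the next, $\sigma=I$. We write $v=y-x$ and $V_t=Y_t-X_t$. For $x\in\partial D$ we abbreviate $\ell=\ell_x(v)$ and $m=m_x(v)$, and we put $e=|m|/|v|$. In the coordinates $(\ell,m)$ we have $\mathbf r(x)\cdot\nabla_v=\partial_m$. Since $\partial D$ is smooth,

$$m\ge-C|v|^2\qquad\text{for }x\in\partial D,\ y\in\overline D.\tag{3.1}$$

For a smooth symmetric function $U(x,y)$, let $\nabla=\nabla_x+\nabla_y$ and $\mathcal L=\frac12\nabla\cdot\nabla$. For $x\in\partial D$, let $\mathcal BU(x,y)=\mathbf r(x)\cdot\nabla_xU(x,y)$. Itô's formula reads

$$dU(X,Y)=\nabla U\cdot dB+\mathcal LU\,dt+\mathcal BU(X,Y)\,dL^X+\mathcal BU(Y,X)\,dL^Y.\tag{3.2}$$

The operators $\nabla$ and $\mathcal L$ act with $v$ held fixed.

The first lemma is the stability estimate of [LS], in the form that we need.

**Lemma 3.1.** *Let $X,Y$ solve (1.1)–(1.2) with $\sigma B$ replaced by $\varepsilon_1B+\gamma_1$ and $\varepsilon_2B+\gamma_2$, respectively. Assume that $\varepsilon_j\in[0,1]$, and that the $\gamma_j$ are deterministic with $\gamma_j(0)=0$ and $|\dot\gamma_j|\le M$. Then, for $t\le T$,*

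$$\mathbf E|V_t|^2\le C(M,T)\big(|V_0|^2+|\varepsilon_1-\varepsilon_2|^2+\|\dot\gamma_1-\dot\gamma_2\|_\infty^2\big).$$

**Proof.** Let $Q(z,\cdot)$, $z\in\overline D$, be a smooth family of positive definite quadratic forms, equal to $\ell_z^2+m_z^2$ on $\partial D$. Let $\rho$ be smooth with $\partial_{\mathbf r}\rho=1$ on $\partial D$. Put

$$U=e^{-K(\rho(x)+\rho(y))}\big(Q(x,v)+Q(y,v)\big)\asymp|v|^2.$$

Then $\mathcal BU$ is at most a positive factor times $-4m+C|v|^2-cK|v|^2$. By (3.1), $\mathcal BU\le0$ for large $K$. The $dt$ terms in Itô's formula are bounded by $C(|V_t|^2+|\varepsilon_1-\varepsilon_2|^2+|\dot\gamma_1-\dot\gamma_2|^2)$. Apply Gronwall's lemma. $\square$

In particular, $(X,Y)$ is a Feller process.

**Lemma 3.2.** *If $D$ is simply connected then, for every $\delta>0$,*

$$\inf_{x_0,y_0}\mathbf P(|V_t|<\delta\text{ for some }t)>0.$$

**Proof.** Let $f$ be a diffeomorphism of the closed unit disc onto $\overline D$. For $z$ in the disc and $t\in[0,1]$, put

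$$\gamma_z(t)=f\big((1-t)f^{-1}(x_0)+tz\big)-x_0.$$

The deterministic solution driven by $\gamma_z$ from $x_0$ receives no push and ends at $f(z)$. Let $y(z)$ be the endpoint of the solution driven by $\gamma_z$ from $y_0$. By Lemma 3.1, $y(z)$ is continuous in $z$. Brouwer's theorem gives a point $z$ with $y(z)=f(z)$.

By Lemma 3.1 again, for small $\varepsilon$ the two solutions driven by $\varepsilon B+\gamma_z$ are closer than $\delta$ at time 1, with positive probability. Change time by the factor $\varepsilon^2$ and remove the drift by the Cameron–Martin theorem. We get $\mathbf P(|V_{\varepsilon^2}|<\delta)>0$ for the original coupling. The Feller property and compactness of $\overline D\times\overline D$ make the bound uniform. $\square$

We now regularize $\log|\ell|$. Fix a smooth non-decreasing function $b$ with $b=1$ on $[0,1/2]$ and $b(s)=s$ for $s\ge2$. For $0<\varepsilon\le1$, $x\in\partial D$ and $v\ne0$, let

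$$q_\varepsilon(x,v)=\log\big(|\ell|\,b(\varepsilon|m|/|\ell|)\big),$$

with the value $\log(\varepsilon|m|)$ when $\ell=0$. This function is smooth and even in $v$, and $q_\varepsilon(x,\lambda v)=q_\varepsilon(x,v)+\log\lambda$. It equals $\log|\ell|$ where $|\ell|\ge2\varepsilon|m|$, and it decreases to $\log|\ell|$ as $\varepsilon\downarrow0$. It is non-decreasing in $|m|$. So, by (3.1),

$$\partial_mq_\varepsilon(x,y-x)\ge0\quad\text{for }x\in\partial D,\ y\in\overline D\text{ and small }|y-x|.\tag{3.3}$$

**Lemma 3.3.** *There are numbers $\gamma_\varepsilon$, decreasing to $-\Lambda/(2|D|)$ as $\varepsilon\downarrow0$, with the following property. For every $\varepsilon$ and every $\xi\in\mathbb R$ there is a smooth symmetric function $U_0$ on $\{v\ne0\}$ such that $U_0-\log|v|$ and $\nabla U_0$ are bounded, and*

$$\mathcal LU_0=\gamma_\varepsilon-\frac\xi{|D|}\int_{\partial D}h\,dx,\qquad\mathcal BU_0=-\partial_mq_\varepsilon(x,v)+\xi+O(e+|v|).\tag{3.4}$$

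*There is also a smooth symmetric function $J$ on $\{v\neq0\}$ such that*

$$|J|+|\nabla J|+|\mathcal LJ|\le C|v|,\qquad\mathcal BJ\le-ce+C|v|.\tag{3.5}$$

**Proof.** Let $W(\cdot,v)=\mathcal Hq_\varepsilon(\cdot,v)$ and

$$A_\varepsilon(x)=\partial_{\mathbf r}W(x,v)\big|_{v=\tau(x)}+\ell_x(\mathbf r'(x)).$$

The derivative of $y\mapsto\ell_y(\tau(x))$ at $y=x$ is $\nu\tan\theta$. Also, $\ell_x(\mathbf r')=-\nu+(\tan\theta)'-\nu\tan^2\theta$. Hence

$$A_\varepsilon(x)=-\nu(x)+(\tan\theta)'(x)+\text{p.v.}\!\int q_\varepsilon(y,\tau(x))\,\omega_x(dy).$$

Put $\gamma_\varepsilon=(2|D|)^{-1}\int hA_\varepsilon\,dx$. By monotone convergence, $\gamma_\varepsilon\downarrow-\Lambda/(2|D|)$.

We use the Fredholm alternative for the oblique derivative problem ([GT], Section 6.7). The kernel consists of constants, so the range has codimension one. By the maximum principle, the range does not contain the data $\Delta w=1$, $\partial_{\mathbf r}w=0$. So there are $w\in C^\infty(\overline D)$ and a constant $\gamma$ with

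$$\tfrac12\Delta w=\gamma\ \text{ in }D,\qquad\partial_{\mathbf r}w=-A_\varepsilon+2\xi\ \text{ on }\partial D.$$

Green's formula and (1.3) give $\gamma=(2|D|)^{-1}\int h\,(A_\varepsilon-2\xi)\,dx$.

Let $\Psi(z,v)=W(z,v)+w(z)$, extended smoothly in $z$ beyond $\overline D$, and put

$$U_0(x,y)=\tfrac12\big(\Psi(x,v)+\Psi(y,v)\big).$$

All assertions about $U_0$ are clear except the formula for $\mathcal BU_0$. With $\mathbf r=\mathbf r(x)$, we have

$$\mathcal BU_0=\tfrac12\,\mathbf r\cdot\nabla_z\Psi(x,v)-\tfrac12\,\mathbf r\cdot\nabla_v\Psi(x,v)-\tfrac12\,\mathbf r\cdot\nabla_v\Psi(y,v).$$

Expand the last term about $x$. This gives $\mathcal BU_0=-\partial_mq_\varepsilon(x,v)+\Theta(x,v)+O(|v|)$, where

$$\Theta(x,v)=\tfrac12\big[\mathbf r\cdot\nabla_z\Psi-(v\cdot\nabla_z)(\mathbf r\cdot\nabla_v\Psi)\big](x,v).$$

The function $\Theta$ is smooth, even and homogeneous of degree 0 in $v$. So $\Theta(x,v)=\Theta(x,\tau(x))+O(e)$.

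For $z\in\partial D$ near $x$, we have $\mathbf r(x)\cdot\nabla_v\Psi(z,\tau(x))=\ell_z(\mathbf r(x))/\ell_z(\tau(x))$. Since $\ell_z(\mathbf r(z))\equiv0$, the derivative of this expression along the boundary at $z=x$ is $-\ell_x(\mathbf r'(x))$. Therefore $\Theta(x,\tau(x))=\frac12(A_\varepsilon+\partial_{\mathbf r}w)=\xi$. This proves (3.4).

Extend $\ell_z$ and $m_z$ to a collar of $\partial D$, constantly along normals. Let $J_0(z,v)$ be $m_z^2(\ell_z^2+m_z^2)^{-1/2}$ times a cutoff function of $z$ that equals 1 near $\partial D$. Put $J=J_0(x,v)+J_0(y,v)$. The first bound in (3.5) follows from homogeneity. Finally,

$$\mathcal BJ=-2\,\frac{m(2\ell^2+m^2)}{(\ell^2+m^2)^{3/2}}+O(|v|).$$

This gives the second bound if $m\ge0$. If $m<0$, the bound holds because $e=O(|v|)$ by (3.1). $\square$

**Proof of Theorem 1.3 (i).** Fix $-\Lambda/(2|D|)<\lambda<\lambda'<0$. Choose $\varepsilon$, and then a negative $\xi$ close to $0$, so that $\mathcal LU_0<\lambda$. Let $U=U_0+KJ$. Take $K$ large and then $\delta$ small. By (3.3)–(3.5),

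$$\mathcal LU\le\lambda\quad\text{and}\quad\mathcal BU\le0\qquad\text{for }0<|v|\le\delta.$$

By (3.2), until $|V_t|$ leaves $(0,\delta)$,

$$\log|V_t|\le\log|V_0|+C+\lambda t+M_t,$$

where $M$ is a continuous martingale with $d\langle M\rangle_t\le C\,dt$. If $V$ hits $0$ then it stays there.

The variable $\sup_t(M_t+(\lambda-\lambda')t)$ has an exponential tail, uniformly in the starting points. So there is $\delta_1>0$ such that, whenever $|V_0|\le\delta_1$, with probability at least $1/2$ we have $|V_t|<\delta e^{\lambda't}$ for all $t$.

Let $\mathcal E$ be the event $\{\limsup t^{-1}\log|V_t|\le\lambda'\}$. By Lemma 3.2 and the strong Markov property, its probability is bounded below uniformly in $x_0,y_0$. The event is shift invariant, so Lévy's zero-one law gives $\mathbf P(\mathcal E)=1$. Let $\lambda'\downarrow-\Lambda/(2|D|)$. $\square$

## 4. Arguments based on subharmonic functions

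In this section $\partial D$ and $\theta$ are real analytic and $\Lambda<0$. We need a lower bound for $|V_t|$. The term $-\partial_mq_\varepsilon$ in (3.4) now has the wrong sign, and it can be of order $1/|v|$. We will cancel it exactly.

For a smooth function $G(z,v)$, the operator $\mathcal B$ applied to $G(x,y-x)$ equals $\partial_{\mathbf n}G+\mathcal ZG$. Here $\partial_{\mathbf n}$ acts on $z$, and

$$\mathcal Z=\tan\theta(x)\,\partial_s-\mathbf r(x)\cdot\nabla_v$$

is a vector field on $\partial D\times\mathbb R^2$, with $s$ denoting arc length. Write $\hat v=v/|v|$.

**Lemma 4.1.** *There are $\delta_0>0$ and an analytic function $k$ on $\partial D\times\{|v|\le\delta_0\}$ such that $\mathcal Zk=0$ and $k=\ell+O(|v|^2)$. The functions $f_v=k(\cdot,v)/|v|$ extend holomorphically to a fixed neighborhood of $\partial D$ and are uniformly bounded there. For every $p<\infty$,*

$$\sup_{0<|v|\le\delta_0}\int_{\partial D}\Big(\big|\log|f_v(x)|\big|^p+\big|\log|\ell_x(\hat v)|\big|^p\Big)dx<\infty.\tag{4.1}$$

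**Proof.** We have $\mathcal Zm=-1+O(|v|)$. So, for small $v$, the trajectory of $\mathcal Z$ through $(x,v)$ crosses the surface $\{m=0\}$ transversally, at a time of size $O(|v|)$. Let $k(x,v)$ be the value of $\ell$ at the crossing. Then $k$ is analytic and $\mathcal Zk=0$. Since $\mathcal Z\ell=O(|v|)$, we get $k=\ell+O(|v|^2)$.

By analyticity, this estimate persists for $x$ in a complex neighborhood of $\partial D$. So $f_v=\ell_\cdot(\hat v)+O(|v|)$ in that neighborhood.

The vector $\mathbf r$ makes a full turn along each component of $\partial D$. Hence $\ell_\cdot(\hat v)$ does not vanish identically on any component. If $\delta_0$ is small, the functions $f_v$ and $\ell_\cdot(\hat v)$ therefore lie in a compact family of holomorphic functions, none of which vanishes identically on a component. On $\partial D$, each of them is bounded below in modulus by $c\prod_j|x-z_j|$, with a bounded number of factors. This gives (4.1). $\square$

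Let $d(x,y)$ be the smaller of the distances from $x$ and $y$ to $\partial D$.

**Lemma 4.2.** *Let $0<\lambda<-\Lambda/(2|D|)$. For all small $\delta>0$ and every $\rho\in(0,\delta)$, there is a smooth symmetric function $U$ on $\{\rho\le|v|\le\delta\}$ such that $\mathcal LU\ge\lambda$, $\mathcal BU\ge0$, and, for every $p\in(1,\infty)$,*

$$\log|v|-C_p\,d(x,y)^{-1/p}\le U(x,y)\le\log|v|+C.\tag{4.2}$$

*The constants do not depend on $\rho$.*

**Proof.** No estimate below depends on $\rho$. We indicate dependence on $\varepsilon$ by a subscript. The number $\delta$ is small, depending on $\varepsilon$.

*Step 1.* We define the boundary values of the correction. Let $\chi_0$ be smooth, with values in $[0,1]$, equal to 1 on $[-2,2]$ and to 0 outside $(-3,3)$. Put $\chi(x,v)=\chi_0(\ell/(\varepsilon m))\mathbf 1_{\{m>0\}}$ and

$$g(x,v)=\chi\cdot\big[q_\varepsilon(x,v)-\tfrac12\log(k^2+\rho^4)\big]=\chi\cdot\big[q_\varepsilon(x,\hat v)-S_v(x)\big],$$

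where

$$S_v=\tfrac12\log\big|f_v^2+\rho^4|v|^{-2}\big|.$$

The function $g$ is smooth. Since $\log|f_v|\le S_v\le C$ on $\partial D$, we have $g\ge-C_\varepsilon$.

The support of $g(\cdot,v)$ lies in $\Gamma_\varepsilon(v)=\{x:|\ell|\le3\varepsilon m\}$. By (4.1), the length of this set tends to $0$ as $\varepsilon\to0$, uniformly in $v$. Also, $|g|\le C+|\log|f_v||+|\log|\ell_x(\hat v)||$. Hence, uniformly in $v$,

$$\|g(\cdot,v)\|_{L^p(\partial D)}\le C_p,\qquad\|g(\cdot,v)\|_{L^1(\partial D)}\to0\ \text{ as }\varepsilon\to0.\tag{4.3}$$

There is $c_0>0$, independent of $\varepsilon$, such that $m\ge4c_0|v|$ on $\Gamma_\varepsilon(v)$.

We claim that, for $x\in\partial D$ and $y\in\overline D$,

$$\mathcal Zg=-\partial_mq_\varepsilon+O_\varepsilon(e).\tag{4.4}$$

If $|\ell|<2\varepsilon m$, then $\chi=1$ and $\mathcal Zk=0$. So $\mathcal Zg=\mathcal Zq_\varepsilon=-\partial_mq_\varepsilon+O_\varepsilon(1)$.

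If $2\varepsilon m\le|\ell|\le3\varepsilon m$, then $\partial_mq_\varepsilon=0$. The bracket in the definition of $g$ is $O_\varepsilon(|v|)$, because $k=\ell+O(|v|^2)$ and $\rho\le|v|$. Its $\mathcal Z$-derivative is $\mathcal Z\log|\ell|=O_\varepsilon(1)$, and $\mathcal Z\chi=O_\varepsilon(1/|v|)$. So $\mathcal Zg=O_\varepsilon(1)$.

In both cases $e\ge4c_0$. In all other cases $\mathcal Zg=\partial_mq_\varepsilon=0$, by (3.1). This proves (4.4).

*Step 2.* We show that

$$\partial_{\mathbf n}\mathcal Hg(\cdot,v)(x)\le C_\varepsilon\qquad\text{if }x\in\partial D\text{ and }m_x(v)\ge c_0|v|.\tag{4.5}$$

By Lemma 4.1, $S_v$ is subharmonic and uniformly bounded above in a fixed collar $\mathcal C\subset D$ of the boundary. On $\partial D$, the holomorphic function $f_v^2+\rho^4|v|^{-2}$ is real and positive. So $\partial_{\mathbf n}S_v=0$ there, by the Cauchy–Riemann equations.

Consider the subharmonic function $\mathcal Hg+S_v$ in $\mathcal C$. By (4.3), it is at most $C$ on the inner boundary of $\mathcal C$. On $\partial D$ it equals

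$$g_1=\chi\,q_\varepsilon(\cdot,\hat v)+(1-\chi)S_v\le C.$$

On an arc of fixed length about $x$ we have $m\ge c_0|v|/2$. On this arc, $|f_v|\ge c_0\varepsilon/2$ wherever $\chi\ne1$. So the $C^3$ norm of $g_1$ on the arc is at most $C_\varepsilon$.

Using a cutoff, we find a function $g_2$ on $\partial\mathcal C$ that dominates $\mathcal Hg+S_v$, equals $g_1$ near $x$, and has $C^3$ norm at most $C_\varepsilon$. Its harmonic extension to $\mathcal C$ dominates $\mathcal Hg+S_v$, with equality at $x$. The extension has gradient at most $C_\varepsilon$. Comparing inward normal derivatives at $x$, we get (4.5).

*Step 3.* Extend $\mathbf n$ to a collar, constantly along normals. Choose a smooth function $\eta(z,v)$ with values in $[0,1]$, homogeneous of degree 0 in $v$ and independent of $\varepsilon$, with two properties:

- $\eta=0$ unless $z$ is in the collar and $\hat v\cdot\mathbf n(z)\ge c_0$;
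- $\eta=1$ if $z$ is within a fixed small distance of $\partial D$ and $\hat v\cdot\mathbf n(z)\ge2c_0$.

Then $\eta(\cdot,v)=1$ within a fixed distance of $\Gamma_\varepsilon(v)$. Put

$$G_0(z,v)=\eta(z,v)\,\mathcal Hg(\cdot,v)(z),\qquad G(x,y)=G_0(x,v)+G_0(y,-v).$$

Note that $G_0=g$ on $\partial D$.

We have $\Delta_zG_0=2\nabla_z\eta\cdot\nabla_z\mathcal Hg+(\Delta_z\eta)\mathcal Hg$. This vanishes within a fixed distance of the support of $g$. At greater distances, the Poisson kernel and its gradient are bounded. By (4.3),

$$\sup|\mathcal LG|\to0\quad\text{as }\varepsilon\to0.\tag{4.6}$$

Let $x\in\partial D$. By (3.1), $-v\cdot\mathbf n(y)\le C|v|^2$. So the term $G_0(y,-v)$ vanishes near $(x,y)$. Since $\partial_{\mathbf n}\eta=0$ on the support of $g$, (4.4) and (4.5) give

$$\mathcal BG=\eta\,\partial_{\mathbf n}\mathcal Hg+\mathcal Zg\le-\partial_mq_\varepsilon+C_\varepsilon e.\tag{4.7}$$

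Finally, (4.3) and Hölder's inequality for the Poisson kernel give

$$-C_\varepsilon\le G\le C_p\,d(x,y)^{-1/p}.\tag{4.8}$$

*Step 4.* Let $U=U_0-KJ-G$. Recall that $\gamma_\varepsilon\ge-\Lambda/(2|D|)>\lambda$ for all $\varepsilon$. Choose a small $\xi>0$, and then a small $\varepsilon$, so that $\inf\mathcal L(U_0-G)>\lambda$. This is possible by (3.4) and (4.6). By (3.4), (3.5) and (4.7),

$$\mathcal BU\ge\xi+(cK-C_\varepsilon)e-(C_\varepsilon+CK)|v|.$$

Take $K$ large and then $\delta$ small. We get $\mathcal BU\ge0$ and $\mathcal LU\ge\lambda$. The bounds (4.2) follow from (4.8). $\square$

The lower bound in (4.2) degenerates at the boundary. The next lemma moves both particles inside.

**Lemma 4.3.** *There is $c>0$ with the following property. If $l=|V_0|>0$ is sufficiently small then, with probability at least $c$,*

$$l/2<|V_t|<2l\ \text{ for all }t\le l^2,\qquad d(X_{l^2},Y_{l^2})\ge l/4.$$

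**Proof.** If $x_0$ is farther than $10l$ from $\partial D$, it suffices that $|B_t|\le l$ for $t\le l^2$.

Otherwise, let $z$ be the boundary point nearest to $x_0$. Define the height of a point $x$ to be $(x-z)\cdot\mathbf n(z)$. Within distance $20l$ of $z$, points of $\partial D$ have height $O(l^2)$, points of $\overline D$ have height at least $-Cl^2$, and $\mathbf r\cdot\mathbf n(z)\ge1/2$.

Fix a small $\alpha>0$. Consider the event that $|B_t-t\,\mathbf n(z)/l|\le\alpha l$ for all $t\le l^2$. Its probability is positive and does not depend on $l$.

On this event, suppose that $X_t\in\partial D$ at a time $t\le l^2$ before $X$ leaves the $20l$-neighborhood of $z$. Comparing heights gives $L^X_t/2\le\alpha l+Cl^2$. Hence $L^X\le3\alpha l$, and $X$ stays in the neighborhood until time $l^2$. The same holds for $Y$.

So $|V_t-V_0|\le6\alpha l\max|\mathbf r|<l/2$. At time $l^2$ both particles have height at least $l/2$, and the lemma follows. $\square$

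Fix $\lambda$ as in Lemma 4.2. Fix $\delta<1$ so small that Lemma 4.2 applies and Lemma 4.3 holds for all $l\le\delta$. Let $T=\inf\{t:|V_t|\notin(0,\delta)\}$.

**Lemma 4.4.** *If $0<|V_0|<\delta$ then $\mathbf ET$ is bounded by a constant that depends on the starting points only through $|V_0|$. Moreover, $|V_T|=\delta$ a.s.*

**Proof.** First suppose that $d=d(x_0,y_0)>0$. Let $T_\rho$ be the exit time of $|V|$ from $(\rho,\delta)$, where $\rho<|V_0|$. By Lemma 4.2 and (3.2), $U(X_t,Y_t)-\lambda t$ is a submartingale up to $T_\rho$. Optional stopping and (4.2) give

$$\lambda\,\mathbf ET_\rho+|\log\rho|\;\mathbf P(|V_{T_\rho}|=\rho)\le C+\big|\log|V_0|\big|+C_pd^{-1/p}.$$

Let $\rho\to0$. We find that $|V_T|=\delta$ a.s., and

$$\lambda\,\mathbf ET\le C+\big|\log|V_0|\big|+C_pd^{-1/p}.\tag{4.9}$$

For general starting points, run a sequence of trials. A trial that starts with $|V|=l$ ends after time $l^2$, or when $|V|$ leaves $(l/2,2l)$, whichever comes first. It succeeds if the event of Lemma 4.3 occurs. Stop at the first success, or as soon as $|V|=\delta$.

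The number $N$ of trials satisfies $\mathbf P(N>j)\le(1-c)^j$, and they take time at most $N\delta^2$. When we stop, either $|V|=\delta$, or

$$|V|\ge2^{-N}|V_0|\quad\text{and}\quad d(X,Y)\ge2^{-N}|V_0|/4.$$

Apply the strong Markov property and (4.9), with $p$ so large that $2^{1/p}(1-c)<1$. The resulting expectation is finite and depends only on $|V_0|$. $\square$

**Proof of Theorem 1.3 (ii).** Let $x_0\ne y_0$. Put $S_0=\inf\{t:|V_t|\ge\delta\}$ and, for $j\ge1$,

$$R_j=\inf\{t>S_{j-1}:|V_t|\le\delta/2\},\qquad S_j=\inf\{t>R_j:|V_t|\ge\delta\}.$$

By Lemma 4.4, $\mathbf ES_0<\infty$, and $V$ does not vanish on $[0,S_0]$. On $\{R_j<\infty\}$, the same lemma shows that $V$ does not vanish on $[R_j,S_j]$ and that $\mathbf E(S_j-R_j\mid\mathcal F_{R_j})\le C$. By continuity of paths, $R_j\to\infty$. Hence $V$ never vanishes and $\limsup|V_t|\ge\delta/2$. This is property (a), with $\delta/2$ in place of $\delta$.

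Let $n(t)$ be the expected number of $j\ge1$ with $S_j\le t$, and let

$$A(t)=\int_0^t\mathbf P(|V_s|\ge\delta/2)\,ds.$$

The process $|V|$ can be below $\delta/2$ only on $[0,S_0]$ and on the intervals $[R_j,S_j]$. So

$$t-A(t)\le\mathbf ES_0+C(n(t)+1).$$

By Lemma 4.3, for $j\ge1$ we have $R_{j+1}-S_j\ge\delta^2$ with conditional probability at least $c$, given $\mathcal F_{S_j}$. So $A(t)+\delta^2\ge c\,\delta^2n(t)$. The two inequalities give $\liminf A(t)/t>0$, which is (b).

The process $(X,Y)$ is Feller on a compact space. Hence every limit point of the time averages of its distribution is stationary. By (b), such a limit charges the closed set $\{|v|\ge\delta/2\}$. The diagonal is absorbing by pathwise uniqueness, and its complement is absorbing by (a). Restricting the limit to the complement and normalizing, we obtain (c). $\square$
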